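\documentclass[11pt,letterpaper]{article}

\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=magenta]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cP}{\mathcal P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\gro}[3]{\langle #1,#2\rangle_{#3}}
\newcommand{\norm}[1]{\left\| #1\right\|}
\newcommand{\card}[1]{\left| #1\right|}
\newcommand{\set}[2]{\left\{#1\;\middle|\; #2\right\}}

\begin{document}

\title{Groups acting uniformly properly on products of hyperbolic spaces are exact}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a countable group acting uniformly properly on a finite product of Gromov hyperbolic spaces is exact. No local finiteness is required of the spaces. The proof also shows that every finitely generated subgroup of a product of hyperbolic groups, however distorted, has Hilbert space compression at least $1/2$.
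\end{abstract}

\section{Introduction}

Throughout, groups act by isometries, and a \emph{hyperbolic space} is a Gromov hyperbolic length space, which need not be proper. The action of a group $G$ on a metric space $X$ is called \emph{uniformly proper} if the quantity
\begin{equation}\label{eq:N}
	N(r)=\sup_{q\in X}\card{\set{g\in G}{d(q,gq)\leq r}}
\end{equation}
is finite for all $r\geq 0$. Coulon and Osin \cite{CO} introduced the class $\cP$ of groups with such an action on a hyperbolic space. They also considered the subclass $\cP_0$ obtained by requiring the space to have bounded geometry. They asked how close $\cP$ is to the class of subgroups of hyperbolic groups, and found in $\cP_0$ a group which is not residually finite. We now know that $\cP_0$ contains uncountably many finitely generated groups \cite{KV}. We also know that hyperbolic groups themselves can fail to be residually finite \cite{OAI}, and even sofic \cite{ST}.

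\medskip
One approximation property that hyperbolic groups do have is \emph{exactness}, also known as Yu's property A. This raises the question whether exactness holds throughout $\cP$, or whether $\cP$ contains monsters like those of Gromov \cite{Gro03} and Osajda \cite{Osa20}. For $\cP_0$ the answer is classical, since hyperbolic graphs of bounded valence have finite asymptotic dimension \cite{BS00,Roe05}; see also \cite{Ada94,Kai04}. For $\cP$ the space alone gives no information: every countable group embeds coarsely in a hyperbolic graph \cite{GM08}. Earlier results on spaces which are not locally finite rely on some extra structure, such as fineness \cite{Oza06}, tight geodesics \cite{BF08}, or a specially constructed generating set \cite{Oya}.

\medskip
We show that no extra structure is needed. The argument works equally well for products of hyperbolic spaces, the ``higher rank'' setting studied by Button \cite{But} and by Balasubramanya and Fern\'os \cite{BaFe}. Products are given the maximum metric, and an action on a product always means the diagonal action coming from actions on the factors.

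\begin{thm}\label{main}
Every countable group acting uniformly properly on a finite product of hyperbolic spaces is exact. In particular, every group in $\cP$ is exact.
\end{thm}

Consequently these groups embed coarsely in a Hilbert space \cite{Yu00} and contain no coarsely embedded expander. Their Baum--Connes assembly map is injective, so they satisfy the Novikov conjecture \cite{HR00,Hig00}.

Theorem~\ref{main} follows from a statement about arbitrary actions. It says that any form of the Margulis lemma fails for a non-exact group, at a scale that does not depend on the action.

\begin{thm}\label{margulis}
Let $G$ be a non-exact group generated by a finite symmetric set $S$ containing $1$, and let $k\geq 1$. There are $r,c>0$ with the following property. Let $\delta>0$ and let $G$ act on a product $X$ of $k$ spaces, each of which is $\delta$-hyperbolic. Then for every large enough integer $n$ there is a point $q\in X$ such that
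\[
	\card{\set{g\in S^n}{d(q,gq)\leq r\delta}}\geq e^{cn}.
\]
\end{thm}

Our estimates are explicit. Under a mild bound on the function \eqref{eq:N} they give a good embedding in a Hilbert space.

\begin{thm}\label{compression}
Let $G$ be a finitely generated group with word length $|\cdot|$, acting on a finite product of $\delta$-hyperbolic spaces, where $\delta>0$. Assume that $\log N(r)=O(2^{r/(2\delta)})$. Then there are a Lipschitz map $f$ from $G$ to a Hilbert space and $c>0$ such that
\[
	\norm{f(x)-f(y)}\geq c\,\frac{|x^{-1}y|^{1/2}}{\left(\log |x^{-1}y|\right)^2}
\]
whenever $|x^{-1}y|$ is large enough. This applies to all finitely generated groups in $\cP_0$, and to all finitely generated subgroups of a finite product of hyperbolic groups.
\end{thm}

In the terminology of \cite{GK04}, these groups have Hilbert space compression at least $1/2$. The metric here is the group's own word metric. Restricting an embedding of the ambient group gives no such bound, because the distortion of a subgroup of a hyperbolic group need not admit a recursive upper bound \cite{Rip82}.

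\medskip
Let us outline the proof for a single hyperbolic space $X$. The usual approach pushes a large ball of $G$ towards a fixed target in $X$ and counts the points it reaches. Without bounded geometry this count is useless. We cut $G$ instead into overlapping \emph{slices}. An element $x$ lies in the slice of level $t$ if, roughly, the geodesics to the target issued from the $L$-ball around $x$ have merged by the time they reach level $t$, while those issued from the $3L$-ball do not all merge earlier. The first condition implies that the point reached at level $t$ moves very slowly with $x$. Along a path of length $jL$ in the slice it moves by $O(\log j)$, whatever $L$ is. The second condition implies that, up to the action of $G$, this point lies close to one of $e^{O(L)}$ marked points, whatever $j$ is. By uniform properness, a ball of radius $jL$ in a slice therefore has at most $C(j)e^{O(L)}$ elements. For large $j$ and much larger $L$ this growth rate is tiny, and averaging produces the required almost invariant vectors.

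The averaging step is standard and goes back to the proofs of property~A for hyperbolic spaces and spaces of subexponential growth \cite{Ada94,Tu01,Kai04}. Our use of boxes to treat several factors resembles the use of intervals in \cite{SW17}, where bounded geometry is assumed. The new ingredients are the slices and the bound on their growth. The method concerns exactness only. It does not decide whether hyperbolic groups, or groups in $\cP$, are hyperlinear.

\section{Background on hyperbolicity and exactness}

\paragraph{Gromov products.}
For three points of a metric space we write
\[
	\gro uvz=\tfrac12\left(d(u,z)+d(v,z)-d(u,v)\right).
\]
This number lies between $0$ and $\min\{d(u,z),d(v,z)\}$, and
\begin{equation}\label{eq:sum}
	\gro uvz+\gro zvu=d(u,z).
\end{equation}
A length space is \emph{$\delta$-hyperbolic} if any four of its points satisfy
\begin{equation}\label{eq:four}
	\gro uwz\geq\min\left\{\gro uvz,\gro vwz\right\}-\delta.
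\end{equation}
By repeatedly cutting a sequence $u_0,\dots,u_m$ in two, we deduce that
\begin{equation}\label{eq:chain}
	\gro{u_0}{u_m}z\geq\min_{0\leq a<m}\gro{u_a}{u_{a+1}}z-\delta\lceil\log_2m\rceil.
\end{equation}

\paragraph{Exact groups.}
Let $G$ be a group generated by a finite symmetric set $S$ containing $1$. Two distinct elements $x,x'\in G$ are \emph{adjacent} if $x'\in xS$.

\begin{defn}
An \emph{$(R,\varepsilon)$-family} for $(G,S)$ is a collection $(\zeta_x)_{x\in G}$ of unit vectors in $\ell^2(G)$ such that $\zeta_x$ is supported in $xS^R$, and $\norm{\zeta_x-\zeta_{x'}}\leq\varepsilon$ whenever $x$ and $x'$ are adjacent.
\end{defn}

We use two standard facts, for which we refer to \cite{HR00,Oza00} and \cite[Chapter~5]{BO08}. First, $G$ is exact if and only if for every $\varepsilon>0$ it has an $(R,\varepsilon)$-family for some $R$. Second, a countable group is exact as soon as all its finitely generated subgroups are.

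\section{Averaging over nested sets}

The following lemma will be used twice: once to choose a slice, and once inside that slice.

\begin{lem}\label{averaging}
Let $\Gamma$ be a graph, $\Omega$ a set, $n\geq1$ an integer and $M\geq 1$. Suppose that for each vertex $x$ and each $l\in\{0,\dots,n\}$ we are given a non-empty set $A(x,l)\subseteq\Omega$ with at most $M$ elements. Suppose also that
\[
	A(x,l)\subseteq A(x',l+1)
\]
whenever $l<n$ and $x'$ is equal or adjacent to $x$. Then there are non-negative unit vectors $\eta_x\in\ell^2(\Omega)$, supported in $A(x,n)$, such that any two adjacent vertices satisfy
\[
	\norm{\eta_x-\eta_{x'}}\leq\frac{8\log(2M)}{n}.
\]
\end{lem}

\begin{proof}
For $\omega\in\Omega$ let $\lambda_x(\omega)$ be the least $l$ such that $\omega\in A(x,l)$, or $n$ if there is none. By assumption, $|\lambda_x-\lambda_{x'}|\leq1$ for adjacent vertices. Put
\[
	\kappa=\frac{\log(2M)}n
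	\quad\text{and}\quad
	\varphi_x=e^{-\kappa\lambda_x}-\frac1{2M}.
\]
The function $\varphi_x$ is non-negative, vanishes outside $A(x,n)$, and is at least $1/2$ on $A(x,0)$. We set $\eta_x=\varphi_x/\norm{\varphi_x}$.

Let $x$ and $x'$ be adjacent, and let $m=\max\{\norm{\varphi_x},\norm{\varphi_{x'}}\}$, so that $m\geq1/2$. The mean value theorem gives
\[
	|\varphi_x-\varphi_{x'}|
	\leq\kappa\max\left\{e^{-\kappa\lambda_x},e^{-\kappa\lambda_{x'}}\right\}
	\leq\kappa\left(\varphi_x+\varphi_{x'}+\frac1{2M}\right).
\]
The left-hand side is supported on at most $2M$ points. Hence $\norm{\varphi_x-\varphi_{x'}}\leq\kappa(2m+1)\leq4\kappa m$. It follows that $\norm{\eta_x-\eta_{x'}}\leq2\norm{\varphi_x-\varphi_{x'}}/m\leq8\kappa$.
\end{proof}

\section{Slices and their growth}\label{sec:slices}

\paragraph{Setting.}
In this section $G$ is generated by a finite symmetric set $S$ containing $1$, and acts on a product $X=X_1\times\dots\times X_k$ of $1$-hyperbolic spaces. We make no properness assumption. We fix a point $o=(o_1,\dots,o_k)$ of $X$ and a number $D\geq 1$ such that $d(o,so)\leq D$ for all $s\in S$. The point $o$ serves both as a base point and as the target. We put
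\[
	\gamma_r(n)=\max_{q\in X}\card{\set{g\in S^n}{d(q,gq)\leq r}}.
\]
Finally we fix two integers $j,L\geq1$ and let
\[
	r_j=12+2\lceil\log_2(2j+2)\rceil.
\]

\paragraph{Merging levels.}
For $x\in G$, an integer $l\geq0$ and $i\in\{1,\dots,k\}$, define
\[
	\tau_i(x,l)=\left\lfloor\min_{y,y'\in xS^l}\gro{yo_i}{y'o_i}{o_i}\right\rfloor.
\]
If $y\in xS^l$ then $d(xo_i,yo_i)\leq Dl$. Therefore
\begin{equation}\label{eq:range}
	d(o_i,xo_i)-2Dl-1\leq\tau_i(x,l)\leq d(o_i,xo_i).
\end{equation}
If $x'$ is equal or adjacent to $x$, then $xS^l\subseteq x'S^{l+1}$, and so
\begin{equation}\label{eq:mono}
	\tau_i(x',l+1)\leq\tau_i(x,l).
\end{equation}
For $l\in\{0,\dots,L\}$ consider the box
\[
	Q(x,l)=\set{t\in\Z^k}{\tau_i(x,2L+l)\leq t_i\leq\tau_i(x,2L-l)\text{ for all }i}.
\]

\begin{lem}\label{boxes}
Each box $Q(x,l)$ is non-empty and has at most $(6DL+2)^k$ elements. If $l<L$ and $x'$ is equal or adjacent to $x$, then $Q(x,l)\subseteq Q(x',l+1)$.
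\end{lem}

\begin{proof}
By \eqref{eq:mono} the box contains the point with coordinates $\tau_i(x,2L)$. The bound on its size follows from \eqref{eq:range}. For the inclusion, \eqref{eq:mono} gives both $\tau_i(x',2L+l+1)\leq\tau_i(x,2L+l)$ and $\tau_i(x,2L-l)\leq\tau_i(x',2L-l-1)$.
\end{proof}

\begin{defn}
The \emph{slice} of level $t\in\Z^k$ is the set $Y_t$ of all $x\in G$ such that $t\in Q(x,L)$. In other words,
\[
	Y_t=\set{x\in G}{\tau_i(x,3L)\leq t_i\leq\tau_i(x,L)\text{ for all }i}.
\]
We view $Y_t$ as a graph, possibly disconnected, with the adjacency relation of $G$. For $x\in Y_t$, we write $B_t(x,l)$ for the set of vertices joined to $x$ by a path of length at most $l$ \emph{inside} $Y_t$.
\end{defn}

\paragraph{Marked points.}
For each $i$, each $w\in S^{3L}$ and each integer $n$ with $0\leq n\leq d(o_i,wo_i)$, we choose once and for all a point $q\in X_i$ such that
\begin{equation}\label{eq:marked}
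	d(o_i,q)=n
	\quad\text{and}\quad
	d(q,wo_i)\leq d(o_i,wo_i)-n+1.
\end{equation}
Such a point can be found on any path from $o_i$ to $wo_i$ of length at most $d(o_i,wo_i)+1$. Let $T_i$ be the set of points chosen in $X_i$, and let $T=T_1\times\dots\times T_k$. Then
\begin{equation}\label{eq:T}
	\card T\leq\left(\card S^{3L}(3DL+1)\right)^k.
\end{equation}
The next lemma says that, starting from an element $x$ of a slice, one reaches the level of that slice at a point of $xT$.

\begin{lem}\label{marking}
For every $t\in\Z^k$ and $x\in Y_t$ there is $q=(q_1,\dots,q_k)\in T$ such that, for all $i$,
\[
	d(o_i,xq_i)\leq t_i+6
	\quad\text{and}\quad
	\gro{xq_i}{xo_i}{o_i}\geq t_i.
\]
\end{lem}

\begin{proof}
Fix $i$. Write $z=o_i$, $u=xo_i$ and $h=d(z,u)$. Since $t_i\leq\tau_i(x,L)$, inequality \eqref{eq:range} gives $t_i\leq h$. Hence the integer $n=\max\{0,\lfloor h\rfloor-t_i-2\}$ satisfies
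\begin{equation}\label{eq:hn}
	t_i\leq h-n\leq t_i+3.
\end{equation}

Since $\tau_i(x,3L)\leq t_i$, there are $y,y'\in xS^{3L}$ with $\gro{yo_i}{y'o_i}z<t_i+1$. By \eqref{eq:four}, one of the points $yo_i$ and $y'o_i$, which we call $v$, satisfies $\gro uvz<t_i+2$. Write $v=xwo_i$ with $w\in S^{3L}$. By \eqref{eq:sum} we have $\gro zvu>h-t_i-2$. As Gromov products are non-negative, we get
\[
	n\leq\gro zvu\leq d(u,v)=d(o_i,wo_i).
\]
We may thus take for $q_i$ the point of $T_i$ chosen for the pair $(w,n)$.

Put $p=xq_i$. By \eqref{eq:marked} we have $d(u,p)=n$ and $\gro pvu\geq n-1/2$. Applying \eqref{eq:four} once more, we obtain
\[
	n-\tfrac32\leq\gro pzu\leq n.
\]
Together with \eqref{eq:sum} and \eqref{eq:hn}, this yields
\[
	d(z,p)=h+n-2\gro pzu\leq h-n+3\leq t_i+6
\]
and $\gro puz=h-\gro pzu\geq h-n\geq t_i$.
\end{proof}

We can now prove the key estimate. It matters that $T$ does not depend on $j$, and that $r_j$ does not depend on $L$.

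\begin{prop}\label{growth}
For every $t\in\Z^k$ and $x\in Y_t$ we have
\[
	\card{B_t(x,jL)}\leq\card T\,\gamma_{r_j}(2jL).
\]
\end{prop}

\begin{proof}
Assign to each element of $B_t(x,jL)$ a point of $T$ given by Lemma~\ref{marking}. Suppose that $y$ and $y'$ are assigned the same point $q$. They are joined in $Y_t$ by a path of length at most $2jL$. So there are elements $y=y_0,y_1,\dots,y_{2j}=y'$ of $Y_t$ with $y_{a+1}\in y_aS^L$ for all $a<2j$.

Fix $i$. Because $y_a$ lies in $Y_t$, we have
\[
	\gro{y_ao_i}{y_{a+1}o_i}{o_i}\geq\tau_i(y_a,L)\geq t_i.
\]
Consider the sequence
\[
	yq_i,\quad y_0o_i,\quad y_1o_i,\quad\dots,\quad y_{2j}o_i,\quad y'q_i.
\]
By the previous inequality and Lemma~\ref{marking}, each of its $2j+2$ pairs of consecutive terms has Gromov product at least $t_i$ at $o_i$. Hence \eqref{eq:chain} gives
\[
	\gro{yq_i}{y'q_i}{o_i}\geq t_i-\lceil\log_2(2j+2)\rceil.
\]
Both $yq_i$ and $y'q_i$ lie within $t_i+6$ of $o_i$. Consequently $d(yq_i,y'q_i)\leq r_j$.

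This holds for every $i$. Thus $y^{-1}y'$ is an element of $S^{2jL}$ that moves $q$ by at most $r_j$. Fixing $y$ and letting $y'$ vary, we see that $q$ is assigned to at most $\gamma_{r_j}(2jL)$ elements of the ball.
\end{proof}

\section{Proofs of the main results}

We first assemble the slices.

\begin{prop}\label{family}
In the setting of Section~\ref{sec:slices}, the pair $(G,S)$ has a $(jL,\varepsilon)$-family, where
\begin{equation}\label{eq:eps}
	\varepsilon=\frac{24k\log\card S}{j}
	+\frac{8\log\gamma_{r_j}(2jL)}{jL}
	+\frac{16k\log(12DL+4)}{L}.
\end{equation}
\end{prop}

\begin{proof}
By Lemma~\ref{boxes} we may apply Lemma~\ref{averaging} to the boxes $Q(x,l)$, with $n=L$. We get non-negative unit vectors $\alpha_x\in\ell^2(\Z^k)$ such that $\alpha_x(t)\neq0$ only if $x\in Y_t$, and such that adjacent elements satisfy
\[
	\norm{\alpha_x-\alpha_{x'}}\leq\varepsilon_1:=\frac{8k\log(12DL+4)}L.
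\]
Next, for each $t$, we apply Lemma~\ref{averaging} to the graph $Y_t$ and the balls $B_t(x,l)$, with $n=jL$. Using Proposition~\ref{growth}, we get for each $x\in Y_t$ a unit vector $\beta_{t,x}\in\ell^2(G)$ supported in $xS^{jL}$, such that adjacent elements of $Y_t$ satisfy
\[
	\norm{\beta_{t,x}-\beta_{t,x'}}\leq\varepsilon_2:=\frac{8\log\left(2\card T\gamma_{r_j}(2jL)\right)}{jL}.
\]
It follows from \eqref{eq:T} that $\varepsilon_1+\varepsilon_2\leq\varepsilon$.

Set $\beta_{t,x}=0$ when $x\notin Y_t$. The formula $\xi_x(t,y)=\alpha_x(t)\beta_{t,x}(y)$ defines a unit vector of $\ell^2(\Z^k\times G)$. If $x$ and $x'$ are adjacent, then for every $t$,
\[
	\norm{\alpha_x(t)\beta_{t,x}-\alpha_{x'}(t)\beta_{t,x'}}
	\leq|\alpha_x(t)-\alpha_{x'}(t)|+\varepsilon_2\,\alpha_x(t).
\]
Indeed, this is clear if $\alpha_x(t)$ or $\alpha_{x'}(t)$ vanishes. Otherwise both elements lie in $Y_t$, and it follows from the triangle inequality. Taking $\ell^2$-norms in $t$ gives $\norm{\xi_x-\xi_{x'}}\leq\varepsilon_1+\varepsilon_2$.

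Finally let $\zeta_x(y)=\norm{\xi_x(\,\cdot\,,y)}$. This is a unit vector of $\ell^2(G)$ supported in $xS^{jL}$, and $\norm{\zeta_x-\zeta_{x'}}\leq\norm{\xi_x-\xi_{x'}}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{margulis}]
Since $G$ is not exact, there is $\varepsilon_0>0$ such that $(G,S)$ has no $(R,\varepsilon_0)$-family for any $R$. Choose $j$ so that $24k\log\card S/j\leq\varepsilon_0/3$. Put $r=r_j$ and $c=\varepsilon_0/96$. These numbers depend only on $G$, $S$ and $k$.

Consider an action as in the statement. After rescaling the metrics we may assume that $\delta=1$. For large $L$ the last term in \eqref{eq:eps} is at most $\varepsilon_0/3$. By Proposition~\ref{family}, the middle term must then exceed $\varepsilon_0/3$, that is,
\[
	\log\gamma_r(2jL)>\frac{\varepsilon_0}{48}\cdot2jL.
\]
Given a large integer $n$, take $L=\lfloor n/(2j)\rfloor$. Then $n/2\leq2jL\leq n$, and so $\gamma_r(n)\geq e^{cn}$.
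\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose $\delta>0$ such that all the factors are $\delta$-hyperbolic. The action of any finitely generated subgroup is uniformly proper, so it violates the conclusion of Theorem~\ref{margulis}. Hence all finitely generated subgroups are exact, and therefore so is the group. For the last assertion, note that a group acting uniformly properly on a metric space is a countable union of finite sets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{compression}]
Rescale so that $\delta=1$. We have $r_j\leq14+2\log_2(2j+2)$, so the hypothesis gives
\[
	\log\gamma_{r_j}(2jL)\leq\log N(r_j)=O(j).
\]
Apply Proposition~\ref{family} with $j=L=2^m$. We obtain a constant $C$ and, for every $m\geq1$, a $(4^m,Cm2^{-m})$-family $(\zeta^m_x)$. Define
\[
	f(x)=\bigoplus_{m\geq1}\frac{2^m}{m^2}\left(\zeta^m_x-\zeta^m_1\right).
\]
Adjacent elements satisfy $\norm{f(x)-f(x')}^2\leq\sum_mC^2/m^2$. As $f(1)=0$, this shows that $f$ is a well-defined Lipschitz map to $\bigoplus_m\ell^2(G)$. If $|x^{-1}y|>2\cdot4^m$, then $\zeta_x^m$ and $\zeta_y^m$ have disjoint supports, and so $\norm{f(x)-f(y)}\geq2^m/m^2$. Taking the largest such $m$ gives the required inequality.

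A group in $\cP_0$ acts on a hyperbolic graph of bounded valence, freely on the vertices \cite[Proposition~3.3]{CO}. A subgroup of a finite product of hyperbolic groups acts on the product of their Cayley graphs, again freely on the vertices. In both cases $N(r)$ grows at most exponentially, so the hypothesis holds.
\end{proof}

We close with two remarks on the sharpness of Theorem~\ref{main}.

\begin{rem}
A uniformly proper action is both proper and acylindrical. Neither property suffices by itself. Let $M$ be a finitely generated non-exact group. Then $M$ acts properly on its combinatorial horoball \cite{GM08}, and the non-exact group $M*\Z$ acts acylindrically on its Bass--Serre tree.
\end{rem}

\begin{rem}
The conclusion cannot be strengthened to finite asymptotic dimension, even for one factor. For each $n\geq2$ choose a closed real hyperbolic $n$-manifold $M_n$ of injectivity radius at least $n$. Attach $M_n$ by one of its points to the point $n$ of the ray $[2,\infty)$, and call the resulting proper length space $Z$. Its universal cover is $\mathrm{CAT}(-1)$.

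Given $r$, there is a compact set $K\subseteq Z$ such that every ball of radius $r$ centred outside $K$ is contractible. A point lying over $Z\setminus K$ is thus moved further than $r$ by every non-trivial deck transformation. For points lying over $K$, the number of deck transformations moving them by at most $r$ is bounded, by compactness. Hence the countable group $\pi_1(Z)$ belongs to $\cP$. It contains every $\pi_1(M_n)$, so its asymptotic dimension is infinite. In particular it does not belong to $\cP_0$.
\end{rem}

\end{document}
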